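# A Two-Sided Regression Proof for Private Chi-Square Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer and Rogers showed that their private minimum chi-square statistics, for $d$ cells and $k$ fitted parameters, have the limits $\chi^2_{d-k}$ (unprojected) and $\chi^2_{d-k-1}$ (projected). We give a short, self-contained proof. The minimized statistic is trapped between two linear regression residuals that have the same limit. The proof uses no first-order condition, no convergence rate or limit law for the estimator, and no uniform approximation of the model. One argument covers both statistics and both privacy regimes.

## 1 Introduction

The attack of Homer et al. [11] on genetic association studies showed that even aggregate data can expose a participant. A standard defense is to add noise to every count in a histogram. A hypothesis test on the noisy histogram must then allow for the noise, or it may reject a true model too often.

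In 2016, Kifer and Rogers [13] designed two statistics for this purpose. Each is a weighted squared distance from the noisy histogram to a parametric model, minimized over the parameter. Their main theorem [13, Theorem 6.1] states that both are asymptotically chi-square, and that the *projected* statistic has the same degrees of freedom as the non-private test.

Our contribution is a simpler proof of that theorem, including the minimum chi-square theory on which it rests. The idea is as follows. The chord from the true point of the model to the fitted point lies exactly in the column space of a secant matrix with $k$ columns. The nonlinear fit therefore cannot beat linear regression on that matrix, which gives a lower bound. Evaluating the statistic at one trial point gives an upper bound. Once the estimator is known to be consistent, Slutsky's theorem gives the two bounds the same limit.

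Section 2 compares this with earlier proofs, and Section 3 fixes notation. The whole proof consists of Theorem 4.2 (the two bounds), Lemma 5.1 (standardizing the noisy histogram), and a substitution in Section 6. Section 7 concludes, and the appendix discusses two of the hypotheses.

## 2 Related Work

Wang, Lee and Kifer [17] and Gaboardi et al. [8] studied classical statistics computed from noisy counts. Kifer and Rogers [13] changed the statistic in order to recover a chi-square limit. Gaboardi and Rogers [9] and Friedberg and Rogers [7] later applied the same theory in other privacy models. The proofs we know of chi-square limits with fitted parameters fall into two groups.

The first group differentiates the criterion, as in Ferguson [6] and Hansen [10]. One proves consistency, expands the first-order condition, solves it for the estimator, and substitutes the result back. The proof in [13] is of this kind. It derives the limit law of the estimator, invokes Ferguson's Theorem 24, and checks two matrix identities to handle a singular covariance.

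The second group replaces the model by its tangent space, as in Chernoff [4], Pakes and Pollard [15] and van der Vaart [16, Chapters 16–17]. Recent examples are [5, 14]. One proves consistency, confines the minimizer to a neighborhood of size $n^{-1/2}$, and passes the minimum to the limit. The last step uses a uniform remainder bound or a lemma on convergence of sets. Differentiability is needed only at the true parameter, as in Birch [2].

Our proof keeps the first step of these arguments, consistency, and replaces the remaining steps by the chain of inequalities (4). Three ingredients are borrowed:

- The secant matrix is Carathéodory's form of the derivative [1]. An integral version is used in [6, 13] to solve the first-order condition.
- The trial point for the upper bound is standard, and appears for example in [15].
- The role of the eigenvector $\mathbf 1$ of the covariance was identified in [13].

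The step we have not seen elsewhere is the lower bound by regression on the secant matrix. It holds however large the rescaled estimator is, which is why no rate or uniform estimate is needed.

## 3 Privacy Preliminaries

Let $\Theta\subseteq\mathbb R^k$ be open, and let $\mathbf p$ map $\Theta$ continuously to probability vectors in $\mathbb R^d$. Under the null hypothesis, for some $\theta^0\in\Theta$, we observe $X+Z$, where
$$
X\sim\mathrm{Multinomial}(n,\mathbf p(\theta^0)),\qquad Z\sim N(0,\rho_n^{-1}I_d)
$$
are independent. This release satisfies $\rho_n$-zero concentrated differential privacy [3], but we use only its distribution.

Put $s_n=1/(n\rho_n)$. Except in Section 6.1, we assume $s_n\to s\in[0,\infty)$. This covers both regimes of [13]:

- In the *variance-aware regime*, $n\rho_n\to\rho\in(0,\infty)$, so $s>0$.
- In the *classical regime*, $n\rho_n\to\infty$, so $s=0$. Here we make the usual assumption that all entries of $\mathbf p(\theta^0)$ are positive.

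Positivity is stated in [13, Section 5] and left implicit in their Section 6. The appendix shows that the classical regime requires it.

Let $\phi_n\xrightarrow{P}\theta^0$ be any preliminary estimator, and define
$$
U_n(\theta)=\sqrt n\Big(\frac{X+Z}{n}-\mathbf p(\theta)\Big),\qquad 
\Sigma(\theta)=\mathrm{Diag}(\mathbf p(\theta))-\mathbf p(\theta)\mathbf p(\theta)^\top,
$$
$$
\widehat C_n=\Sigma(\phi_n)+s_nI_d,\qquad C=\Sigma(\theta^0)+sI_d,\qquad \mathbf P=I_d-\tfrac1d\mathbf 1\mathbf 1^\top .
$$

We write $|\cdot|$ for the Euclidean norm, and $\chi^2_0$ for the point mass at $0$. Events whose probability tends to zero do not affect limits in distribution, so we discard them freely. From probability we use the multivariate central limit theorem, the continuous mapping theorem, and Slutsky's theorem: if $W_n\xrightarrow{D}W$ and $K_n\xrightarrow{P}K$ for a constant matrix $K$, then $K_nW_n\xrightarrow{D}KW$.

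## 4 Minimum Chi-Square Theory

We first recall linear least squares. For an $m\times k$ matrix $G$ of rank $k$, put $G^+=(G^\top G)^{-1}G^\top$. Such matrices form an open set, on which $G^+$ is continuous. The matrix $I-GG^+$ is the orthogonal projection onto the orthogonal complement of the columns of $G$. It has rank $m-k$, and
$$
|(I-GG^+)w|\le|w-Gh|\qquad\text{for all }w\in\mathbb R^m,\ h\in\mathbb R^k. \tag{1}
$$

Now consider a continuous model $A:\Theta\to\mathbb R^m$.

**Assumption 4.1.**

- $A$ is differentiable at $\theta^0$, and its Jacobian $\dot A$ there has rank $k$.
- $A(\theta_j)\to A(\theta^0)$ implies $\theta_j\to\theta^0$.

Both conditions follow from [13, Assumption 4.1], which requires $A$ to be bicontinuous and continuously differentiable with full rank.

**Theorem 4.2.** *Let $A$ satisfy Assumption 4.1. Suppose that $W_n\xrightarrow{D}W$ in $\mathbb R^m$, that $L_n\xrightarrow{P}L$ for a constant invertible matrix $L$, and that $r_n\to\infty$. Let $\widehat\theta_n$ minimize*
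$$
D_n(\theta)=\big|W_n-r_nL_n\big(A(\theta)-A(\theta^0)\big)\big|^2
$$
*over $\Theta$, and put $G=L\dot A$. Then*
$$
D_n(\widehat\theta_n)\xrightarrow{D}|(I-GG^+)W|^2 .
$$
*If $W\sim N(0,I_m)$, this limit is $\chi^2_{m-k}$.*

*Proof.* Translate so that $\theta^0=0$ and $A(0)=0$. Define the secant matrix
$$
B(\theta)=\dot A+\frac{(A(\theta)-\dot A\theta)\,\theta^\top}{|\theta|^2},\qquad B(0)=\dot A .
$$
Then $A(\theta)=B(\theta)\theta$, and differentiability says that $B$ is continuous at $0$. In particular,
$$
D_n(\theta)=|W_n-L_nB(\theta)\,r_n\theta|^2. \tag{2}
$$

We apply (2) at $\widehat\theta_n$ and at the trial point $\theta_n^*=G^+W_n/r_n$. Clearly $\theta_n^*\xrightarrow{P}0$, so $\theta_n^*\in\Theta$ with probability tending to one. Since $D_n(\widehat\theta_n)\le D_n(0)=|W_n|^2$, the triangle inequality gives
$$
|L_nA(\widehat\theta_n)|\le 2|W_n|/r_n\xrightarrow{P}0. \tag{3}
$$
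As $L$ is invertible, $A(\widehat\theta_n)\xrightarrow{P}0$, and Assumption 4.1 gives $\widehat\theta_n\xrightarrow{P}0$.

Hence $\widehat G_n=L_nB(\widehat\theta_n)$ and $G_n^*=L_nB(\theta_n^*)$ both converge in probability to $G$, which has rank $k$. By (2), by (1) with $h=r_n\widehat\theta_n$, and by minimality,
$$
\big|(I-\widehat G_n\widehat G_n^+)W_n\big|^2\ \le\ D_n(\widehat\theta_n)\ \le\ D_n(\theta_n^*)\ =\ \big|(I-G_n^*G^+)W_n\big|^2. \tag{4}
$$
By Slutsky's theorem, both ends converge in distribution to $|(I-GG^+)W|^2$. The distribution function of $D_n(\widehat\theta_n)$ is squeezed between theirs, so it has the same limit. The last claim holds because $I-GG^+$ is an orthogonal projection of rank $m-k$. ∎

**Remark 4.3.** Although we do not need it, the general result [13, Theorem 4.4] also follows. There $\sqrt n(V_n-A(\theta^0))\xrightarrow{D}N(0,\Gamma)$, and the weights $M_n$ converge in probability to a positive definite $M$ with $\Gamma M\Gamma=\Gamma$ and $\Gamma M\dot A=\dot A$. Take $r_n=\sqrt n$, $L_n=M_n^{1/2}$ and $W_n=\sqrt nL_n(V_n-A(\theta^0))$. The covariance $\Lambda=L\Gamma L$ of $W$ satisfies $\Lambda^2=\Lambda$ and $\Lambda G=G$. So $W$ is standard normal on a subspace of dimension $\nu=\operatorname{rank}\Gamma$ that contains the columns of $G$, and the limit is $\chi^2_{\nu-k}$.

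## 5 Private Goodness of Fit Tests

We next standardize the noisy histogram at the true parameter. Each statistic has its own Euclidean space $H$, with orthogonal projection $\Pi$ from $\mathbb R^d$:

- *Unprojected case* ($s>0$): $H=\mathbb R^d$ and $\Pi=I_d$.
- *Projected case* ($s\ge0$): $H=\mathbf 1^\perp$ and $\Pi=\mathbf P$.

When $s=0$, the matrix $\widehat C_n^{-1}$ diverges in the direction $\mathbf 1$. We avoid this by restricting to $H$ before inverting.

**Lemma 5.1.** *In both cases, $\widehat C_n$ and $C$ map $H$ to itself and are positive definite on $H$. Moreover,*
$$
L_n:=(\widehat C_n|_H)^{-1/2}\xrightarrow{P}L:=(C|_H)^{-1/2},\qquad W_n:=L_n\Pi U_n(\theta^0)\xrightarrow{D}N(0,I_H).
$$

*Proof.* Each $\Sigma(\theta)$ is symmetric and annihilates $\mathbf 1$, so $\widehat C_n$ and $C$ preserve $H$. For $q=\mathbf p(\theta)$ and $t\ge0$,
$$
x^\top(\Sigma(\theta)+tI_d)x=\sum_i q_i(x_i-q^\top x)^2+t|x|^2. \tag{5}
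$$
If $t>0$, this vanishes only at $x=0$. If $t=0$ and all $q_i>0$, it vanishes only on multiples of $\mathbf 1$. This proves positive definiteness on $H$. Since $\widehat C_n\xrightarrow{P}C$, continuity of the inverse square root gives $L_n\xrightarrow{P}L$.

The vector $U_n(\theta^0)$ is the sum of $(X-n\mathbf p(\theta^0))/\sqrt n$ and an independent $N(0,s_nI_d)$ vector. By the central limit theorem it converges in distribution to $N(0,C)$. Thus $\Pi U_n(\theta^0)\xrightarrow{D}N(0,C|_H)$, and Slutsky's theorem gives the limit of $W_n$. ∎

When $\theta^0$ is known and $\phi_n=\theta^0$, the two goodness of fit statistics of [13] are $|W_n|^2$ for the two choices of $H$. The lemma gives their limits $\chi^2_d$ and $\chi^2_{d-1}$ at once.

## 6 General Private Chi-Square Tests

The unprojected and projected statistics of [13] are, respectively,
$$
R_n(\theta)=U_n(\theta)^\top\widehat C_n^{-1}U_n(\theta),\qquad 
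\mathcal R_n(\theta)=U_n(\theta)^\top\mathbf P\,\widehat C_n^{-1}\mathbf P\,U_n(\theta).
$$

**Theorem 6.1** (Kifer and Rogers [13, Theorem 6.1]). *In the setting of Section 3, let $\mathbf p$ satisfy Assumption 4.1.*

1. *If $n\rho_n\to\rho\in(0,\infty)$ and $\widehat\theta_n$ minimizes $R_n$, then $R_n(\widehat\theta_n)\xrightarrow{D}\chi^2_{d-k}$.*
2. *If $n\rho_n\to\rho\in(0,\infty)$ or $n\rho_n\to\infty$, and $\widehat\theta_n$ minimizes $\mathcal R_n$, then $\mathcal R_n(\widehat\theta_n)\xrightarrow{D}\chi^2_{d-k-1}$.*

*Proof.* Take $H,\Pi,L_n,W_n$ from Section 5, and put $A=\Pi\mathbf p$. This map equals $\mathbf p$ or $\mathbf p-\frac1d\mathbf 1$, so it satisfies Assumption 4.1 as a map into $H$. Since $\widehat C_n^{-1}$ acts on $H$ as $L_n^2$, the statistic in either case is
$$
|L_n\Pi U_n(\theta)|^2=\big|W_n-\sqrt n\,L_n\big(A(\theta)-A(\theta^0)\big)\big|^2. \tag{6}
$$
By Lemma 5.1, Theorem 4.2 applies in orthonormal coordinates on $H$. It gives the limit $\chi^2_{\dim H-k}$. ∎

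This completes the proof of the main theorem.

### 6.1 Application - Other Noise Levels

The same argument covers the unprojected statistic in the classical regime. It also allows noise much larger than the sampling error.

**Theorem 6.2.** *Let $\mathbf p$ satisfy Assumption 4.1, let $\mathbf p(\theta^0)$ have positive entries, and let $\phi_n\xrightarrow{P}\theta^0$. Then both limits in Theorem 6.1 hold whenever $n^2\rho_n\to\infty$.*

*Proof.* It suffices to treat subsequences along which $s_n/(1+s_n)\to t\in[0,1]$. Dividing $U_n$ by $\sqrt{1+s_n}$ and $\widehat C_n$ by $1+s_n$ changes neither statistic. For these rescaled quantities, the proof of Lemma 5.1 applies on $H=\mathbf 1^\perp$ with $C=(1-t)\Sigma(\theta^0)+tI_d$. Identity (6) then holds with $\sqrt n$ replaced by
$$
r_n=\Big(\frac1n+\frac1{n^2\rho_n}\Big)^{-1/2}\to\infty .
$$
Theorem 4.2 gives the projected limit.

In the original scaling, $\widehat C_n\mathbf 1=s_n\mathbf 1$ and $\mathbf 1^\top U_n(\theta)=\mathbf 1^\top Z/\sqrt n$. Splitting off the direction $\mathbf 1$, an idea from [13, Section 5.3], gives
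$$
R_n(\theta)=\mathcal R_n(\theta)+\xi_n^2,\qquad \xi_n=\sqrt{\rho_n/d}\;\mathbf 1^\top Z\sim N(0,1).
$$
The variable $\xi_n$ is independent of $(X,\mathbf PZ)$, and hence of $\mathbf PU_n(\theta^0)$. By Slutsky's theorem, $(W_n,\xi_n)\xrightarrow{D}N(0,I_d)$. Now apply Theorem 4.2 on $H\oplus\mathbb R$, with vector $(W_n,\xi_n)$, matrix $L_n\oplus1$ and model $(A,0)$. ∎

### 6.2 Application - Independence Testing

For an $r\times c$ table, the model is $\mathbf p_{ij}=\pi^{(1)}_i\pi^{(2)}_j$ with positive marginals. The parameter $\theta$ lists the $k=r+c-2$ free marginal probabilities. Taking marginals is a linear map $S$ with $S\mathbf p(\theta)=\theta$, and hence $S\dot{\mathbf p}=I_k$. These two identities give both parts of Assumption 4.1. The noisy marginal frequencies supply a consistent $\phi_n$, so the projected statistic has the limit $\chi^2_{(r-1)(c-1)}$.

## 7 Conclusions

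The theorem of Kifer and Rogers follows from two observations. On the appropriate subspace, the noisy histogram has an invertible limiting covariance in both regimes. After standardization, the minimized statistic lies between the two regression residuals in (4). Consistency is the only asymptotic property of the fitted parameter that is used.

## Appendix: Remarks on the Hypotheses

**Existence of the minimizer.** As in [13], our statements take a minimizer as given. One exists with probability tending to one. Fix a closed ball $K\subset\Theta$ centered at $\theta^0$. The bound (3) holds for every $\theta$ with $D_n(\theta)\le D_n(\theta^0)$. By Assumption 4.1, all such $\theta$ lie in $K$ with probability tending to one, and then a minimizer over $K$ is a minimizer over $\Theta$. A criterion that is measurable in the data and continuous on a compact Euclidean parameter set has a measurable minimizer there [12, Lemma 2].

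**Positivity in the classical regime.** Theorem 6.1(2) can fail when $n\rho_n\to\infty$ and a cell has probability zero. Take $\Theta=(-\frac14,\frac14)$, $\theta^0=0$, $\rho_n=1$, and
$$
\mathbf p(\theta)=\big(\theta^2,\ \tfrac12+\theta,\ \tfrac12-\theta-\theta^2\big),\qquad 
\phi_n=\frac{X_2+Z_2}{n}-\frac12+n^{-1/4}.
$$
The model is smooth, bicontinuous and of full rank, and $\phi_n$ is consistent. With probability tending to one, the smallest entry of $\mathbf p(\phi_n)$ is $\phi_n^2=n^{-1/2}(1+o_P(1))$. For $x\perp\mathbf 1$, identity (5) gives $x^\top\widehat C_nx\ge\phi_n^2|x|^2$. Hence $\mathcal R_n(\theta)\le|U_n(\theta)|^2/\phi_n^2$.

Put $\tau=X_2/n-\frac12=O_P(n^{-1/2})$. Since $X_1=0$,
$$
U_n(\tau)=\sqrt n\,\tau^2(-1,0,1)^\top+Z/\sqrt n=O_P(n^{-1/2}).
$$
So the minimized projected statistic is $O_P(n^{-1/2})$. It converges to $0$, and not to $\chi^2_{d-k-1}=\chi^2_1$.
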